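\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{main}[theorem]{Main Result}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ty}[2]{\mathsf{#1}_{#2}}
\parskip\smallskipamount

\title{A Short Route to the Lacunary Parapolar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Schepper, Schillewaert, Van Maldeghem and Victoor classified the parapolar spaces in which no two symplecta meet in a subspace of a prescribed dimension. We give a simpler proof, which includes the case where any two symplecta meet. Elementary arguments determine the residuals of minimum symplectic rank $2$, and one chamber system then recovers the space. One hypothetical configuration, which the original proof dismisses without argument, is excluded by quoting a theorem of Shult.
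\end{abstract}

\section{Introduction}
\subsection{General context}
Parapolar spaces, which go back to Cooperstein \cite{Co}, describe buildings by means of points, lines and convex polar subspaces called symplecta, or symps. Such a space is \emph{$k$-lacunary} ($k\geq-1$) if its symps have rank at least $k+1$ and no two of them meet in a singular subspace of dimension exactly $k$. By \cite{DSVV}, this condition leads to a short list containing the best known geometries of exceptional type.

The proof in \cite{DSVV}, the only one we know, is an induction on $k$. The case $k=-1$ is the subject of a separate paper \cite{Minus}. The cases $k=0,1$ use the theory of imbrex geometries \cite{Imb} and both main theorems of Kasikova and Shult \cite{KS}. The inductive steps use seven local recognition lemmas, two of which come with a written proof.

\subsection{Informal description of the proof}
We use none of these ingredients. If $d$ is the least rank of a symp, we pass directly to the residual of a singular $(d-3)$-space. It turns out to be a Cartesian product or a dual polar space. Three observations keep the argument short.
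\begin{compactenum}[(1)]
\item The intersection of a symp with a fixed singular subspace of another symp can be made two dimensions smaller. For $k=-1$ this settles all ranks above $2$ at once (Lemmas~\ref{descent} and~\ref{uniform}).
\item For $k=0$, the collinearity between two quadrangles on a common line is governed by a single point (Lemma~\ref{linked}). This gives the local structure by hand.
\item If the residuals are products, then flags of singular subspaces form a chamber system with a star-shaped diagram, whatever the factors are (Proposition~\ref{recog}). So the types $\mathsf A$, $\mathsf B$, $\mathsf D$ and $\mathsf E$ are recognized together.
\end{compactenum}

\subsection{Connection with earlier work}
The Main Results belong to \cite{DSVV,Minus}. Recognizing parapolar spaces through Tits' local approach \cite{Local} is an established method; see \cite{BC,Shult,DSVV}. Proposition~\ref{segre} is Cohen's lemma \cite{Cohen} in the form given to it in \cite{Imb}. The quadrangle of blocks is taken from there, and we replace the argument with reguli by a fixed point argument. Lemma~\ref{slide} is essentially in \cite{DSVV}. Basic observations for $k=-1$, such as Lemma~\ref{hit} and the occurrence of projective planes as blocks, should be credited to \cite{Minus}. Lemma~\ref{grass} is classical (compare \cite{Cohen}), and the conclusions of Lemmas~\ref{mixed} and~\ref{notriangle} are known from \cite{Cam,KS}. We prove all of these statements below.

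\subsection{One step that we quote}\label{caveat}
Textbook facts and Tits' theorems give Main Result~\ref{main2} completely. They give Main Result~\ref{main1} up to one configuration (Theorem~\ref{almost}): $k=d-2\geq4$, and the residuals of symplectic rank $4$ are proper homomorphic images of $\ty D{n,n}$, $n\geq10$, having diameter $2$.

In \cite{DSVV} it is taken as evident that such images have larger diameter. We do not find it evident. The thin analogue fails, since the antipodal quotient of the halved $10$-cube has diameter $2$. \emph{We have no argument of our own against this configuration.} We exclude it by the case of uniform rank at least $6$ of Shult's Haircut Theorem \cite{Haircut}, whose proof we have not checked. Reservations about that paper are expressed in \cite{DSVV}, where its version for uniform rank is nevertheless regarded as salvageable. It enters only in the last paragraph of our proof.

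\subsection{Structure of the paper}
\textbf{Section~\ref{results}} states the results, and \textbf{Sections~\ref{prel}} and~\textbf{\ref{geom}} provide the tools and the examples. Local recognition is carried out in \textbf{Section~\ref{local}}. \textbf{Sections~\ref{minus}} and~\textbf{\ref{zero}} deal with $k=-1$ and $k=0$, and \textbf{Section~\ref{end}} deduces the Main Results.

\section{Main Results}\label{results}
The notation is explained in the next two sections. Throughout, $\K$ is a field and $\mathbb L$ a skew field.

As in \cite{DSVV}, polar spaces of infinite rank are disregarded, together with the geometries they would add to the list. For half spin geometries we must say what this means, because their symps always have rank $4$; for instance, the union of a chain $\ty D{5,5}(\K)\subset\ty D{6,6}(\K)\subset\cdots$ is $2$-lacunary. We read the convention as follows.
\begin{quote}
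(Fin) Neither $\Omega$ nor any residual of it has line Grassmannians of infinite-dimensional projective spaces as its point-residuals.
\end{quote}
The proof shows that (Fin) is automatic unless $k=d-2\geq2$.

\begin{main}\label{main1}
A locally connected lacunary parapolar space $\Omega$ of symplectic rank at least $3$ is one of the following.
\begin{compactenum}
\item[$\mathsf{(A)}$] $\ty A{5,3}(\mathbb L)$, or the line Grassmannian of a projective space of possibly infinite dimension at least $4$;
\item[$\mathsf{(B)}$] $\ty B{n,2}(*)$ with $n\geq4$;
\item[$\mathsf{(D)}$] $\ty D{n,2}(\K)$ with $n\geq4$, or a homomorphic image of $\ty D{n,n}(\K)$ with $n\geq5$, which is an isomorphic image for $n\leq9$;
\item[$\mathsf{(E)}$] $\ty E{6,1}(\K)$, $\ty E{6,2}(\K)$, $\ty E{7,1}(\K)$, $\ty E{7,7}(\K)$, $\ty E{8,8}(\K)$, or a homomorphic image of $\ty E{8,1}(\K)$ or of $\ty E{n,1}(*)$ with $n\geq9$;
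\item[$\mathsf{(F)}$] $\ty F{4,1}(*)$.
\end{compactenum}
\end{main}

\begin{main}\label{main2}
A lacunary strong parapolar space with a symp of rank $2$ is one of the following.
\begin{compactenum}
\item[$\mathsf{(S)}$] The product of two projective planes;
\item[$\mathsf{(GQ)}$] an imbrex geometry whose points and maximal singular subspaces form a generalized quadrangle, having the symps as ideal subquadrangles;
\item[$\mathsf{(CP)}$] the product of a thick line with a polar space or with a linear space with thick lines;
\item[$\mathsf{(DPS)}$] a dual polar space $\ty B{3,3}(*)$.
\end{compactenum}
\end{main}

\section{Preliminaries}\label{prel}
\subsection{Parapolar spaces}
Our general reference is \cite{Shult}. We write $x\perp y$ if $x$ and $y$ are equal or collinear. Polar spaces are non-degenerate, have finite rank at least $2$, and have at least three points on each line. A polar space is \emph{non-thick} if its submaximal singular subspaces lie in exactly two maximal ones, and \emph{thick} otherwise. It suffices to test one such subspace. A \emph{grid} is a non-thick polar space of rank $2$.

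A \emph{parapolar space} is a connected point-line geometry, other than a polar space, with three properties. Each $x^\perp$ is a subspace. The convex closure of two non-collinear points $x,y$ with at least two common neighbours is a polar space $\xi(x,y)$, called a \emph{symp}. Every line lies in a symp. The space is \emph{strong} if any two points at distance $2$ lie in a symp. \emph{Symplectic rank} refers to the ranks of the symps.

For a point $x$ outside a symp $\xi$, we call $x^\perp\cap\xi$ the \emph{trace} of $x$ on $\xi$. We constantly use that a symp is determined by any two of its non-collinear points and contains their common neighbours. In particular, traces and intersections of distinct symps are singular subspaces.

\begin{lemma}\label{trace}
Let $\xi,\zeta$ be distinct symps, $W=\xi\cap\zeta$, and let $x\in\zeta$ and $y\in W$ be non-collinear. If $U$ is the trace of $x$ on $\xi$, then $W=\<y,y^\perp\cap U\>$. Hence $\dim W-1\leq\dim U\leq\dim W$.
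\end{lemma}
\begin{proof}
By convexity, $y^\perp\cap U$ equals $x^\perp\cap W$, which is a hyperplane of $W$ missing $y$.
\end{proof}

\begin{lemma}\label{two}
In a strong parapolar space, each point lies in at least two symps, but not in all of them.
\end{lemma}
\begin{proof}
Let $\xi$ be a symp. Some $p\in\xi$ has a neighbour $x\notin\xi$. Each $q\in\xi\cap p^\perp$ lies in a symp with $x$, and so also has a neighbour outside $\xi$. Thus every point of $\xi$ lies in a second symp. A second symp on a point of $\xi\setminus p^\perp$ misses $p$.
\end{proof}

\subsection{The local structure}
The \emph{point-residual} $\Omega_p$ consists of the lines and planes through $p$ that lie in symps of rank at least $3$. A space of symplectic rank at least $3$ is \emph{locally connected} if all $\Omega_p$ are connected. The following is standard \cite[Chapter~13]{Shult}.

\begin{fact}\label{facts}
Let $\Omega$ be a parapolar space which is strong or has symplectic rank at least $3$.
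\begin{compactenum}[(a)]
\item If a line $L$ lies in a symp of rank at least $3$ and $x\in L^\perp$, then so does $L\cup\{x\}$.
\item If the symplectic rank is at least $d\geq3$, then singular subspaces are projective, and those of dimension less than $d$ lie in symps.
\item Each component of $\Omega_p$ is a polar space or a strong parapolar space. The symps of $\Omega_p$ are the residuals of the symps of rank at least $3$ through $p$.
\end{compactenum}
\end{fact}

Let $\Omega$ be locally connected, of symplectic rank at least $d\geq3$. No $\Omega_p$ is a polar space. Otherwise, by Lemma~\ref{two}, the same would hold at all neighbours of $p$, and $\Omega$ would be a single symp. Also, $\Omega$ is strong if and only if all $\Omega_p$ have diameter $2$.

By iteration, each singular subspace $T$ with $\dim T\leq d-3$ has a \emph{residual} $\Omega_T$, where $\Omega_\emptyset=\Omega$. It is a parapolar space, and
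\begin{equation}\label{diam}
\Omega_T\text{ is strong if }\dim T\geq0,\text{ and has diameter }2\text{ if }\dim T\geq1.
\end{equation}
If $\Omega$ is $k$-lacunary and $\dim T\leq k$, then $\Omega_T$ is $(k-\dim T-1)$-lacunary.

Let $\cT$ be the graph of singular $(d-3)$-spaces, adjacent when they lie in a singular $(d-2)$-space. It is connected. For $d=3$ this is clear. For $d>3$, the members through a given point are connected by induction, and any two collinear points lie in a common member.

\subsection{Symplectic rank 2}\label{rank2}
Let $\Gamma$ be a strong parapolar space all of whose symps have rank $2$. Its maximal singular subspaces are called \emph{blocks}. A \emph{triangle} consists of three pairwise collinear points not on a line. Symps contain no triangles, so $L^\perp$ is the unique block on a line $L$. Hence a point outside a block has at most one neighbour in it.

Call a block $B$ \emph{good} if no symp meets it in exactly one point. Then each $x\notin B$ has a unique neighbour $f_B(x)$ in $B$. Indeed, if $x$ has distance $2$ from $b\in B$, then $\xi(x,b)$ contains a line of $B$, so paths to $B$ can be shortened. Moreover, $f_B$ maps a line $xy$ disjoint from $B$ either to a point or bijectively onto a line; in the latter case the two lines are opposite in $\xi(x,f_B(y))$. All blocks are good if and only if no trace is a single point.

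\begin{prop}\label{segre}
If no trace is a single point, then the points and blocks form a generalized quadrangle, with the symps as ideal subquadrangles. Either $\Gamma$ is a product of two linear spaces, or the symps are thick and some block is not a projective space.
\end{prop}
\begin{proof}
The first assertion was just shown; \emph{ideal} means that a symp has a line in every block that meets it. If one symp is a grid, then so is the quadrangle of blocks. The maps $f_B$ are isomorphisms between disjoint blocks, so $\Gamma$ is then a product.

Suppose that $\xi$ is a thick symp and all blocks are projective. At most one block through a point outside $\xi$ meets $\xi$, so some block $B$ misses $\xi$. The fibres of $f_B:\xi\to B$ are traces, hence lines or empty. Through a point of $\xi$ pass two lines that are not fibres. Their images are distinct, since traces are singular. So $B$ contains a triangle $b_1,b_2,b_3$ with lines $K_1,K_2,K_3$ as fibres. The blocks $B_i\supseteq K_i\cup\{b_i\}$ are pairwise disjoint. The composition $g:B_1\to B_2\to B_3\to B_1$ of the projections is a collineation stabilizing $b_1$, $K_1$ and the plane $\pi=\<b_1,K_1\>$.

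No point $k_1\in K_1$ is fixed. Otherwise $k_1$ and its images $k_2\in K_2$, $k_3\in K_3$ lie on a line. Then $\xi(b_1,k_2)$ contains $k_1$ and $b_2$, hence $k_3$, hence $b_3$, and so it contains a triangle.

Let $p\in\pi\setminus K_1$ have image $p_3$ in $B_3$. If $g(p)\neq p$, then $\xi(p,p_3)$ contains $g(p)$ and meets the $B_i$ in three lines that project onto each other. Thus the line joining $p$ and $g(p)$ is invariant and meets $K_1$ in a fixed point, which is impossible. So $g$ fixes $\pi\setminus K_1$ pointwise. But then it fixes $K_1$ pointwise, a contradiction.
\end{proof}

\subsection{Useful theorems}
Buildings are not assumed to be thick in the next statement; see \cite{Local} and \cite[Chapter~4]{Ronan}. A \emph{$2$-covering} of chamber systems maps residues of rank $2$ isomorphically onto residues.

\begin{theorem}[Tits]\label{tits}
A connected chamber system of Coxeter type $M$, of finite rank, whose residues of rank $3$ are buildings, is $2$-covered by a building of type $M$. Every $2$-covering of a building by a connected chamber system is an isomorphism.
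\end{theorem}

We also use from \cite{Tits} that thick buildings of type $\mathsf A_n$ ($n\geq3$) are defined over skew fields, that those of types $\mathsf D_n$ ($n\geq4$), $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$ are defined over fields, and that buildings of type $\mathsf B_n$ with thick lines are polar spaces. The result discussed in Subsection~\ref{caveat} reads as follows.

\begin{theorem}[Shult \cite{Haircut}]\label{haircut}
Let $\Omega$ be a locally connected parapolar space with finite-dimensional singular subspaces, all of whose symps have the same rank $d\geq6$. If no trace has dimension $d-2$, then $\Omega$ is $\ty E{7,7}(\K)$ or $\ty E{8,8}(\K)$.
\end{theorem}

\section{Description of the geometries}\label{geom}
The \emph{$i$-Grassmannian} of a building has the vertices of type $i$ as points, and each $i$-panel defines a line. For a thick building of type $\mathsf X_n$, in Bourbaki's labelling, we denote it by $\ty X{n,i}$, followed by the (skew) field, or by $(*)$ if the building is unspecified. A \emph{homomorphic image} is the image under a map that takes lines bijectively to lines and is onto on points and on lines.

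We need the following diameters. That of $\ty D{n,n}$ is $\lfloor n/2\rfloor$. The geometries $\ty A{n,2}$ and $\ty E{6,1}$ have diameter $2$, while $\ty A{5,3}$, $\ty B{3,3}$, $\ty B{n,2}$, $\ty D{n,2}$, $\ty E{6,2}$, $\ty E{7,1}$, $\ty E{7,7}$, $\ty E{8,8}$, $\ty F{4,1}$ and the product of a line and a polar space have diameter $3$.

Write $\PP^a$ for a projective space of dimension $a$. In $\PP^a\times\PP^b$ every trace is a line or empty, and empty traces occur exactly when $a,b\geq2$. In a line Grassmannian the symps correspond to the solids, and a line has empty trace on a solid exactly when it misses it. Table~\ref{tab} lists geometries of symplectic rank $d$ whose $(d-3)$-spaces have residual $\PP^a\times\PP^b$.

\begin{table}[ht]\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
$(a,b)$&$d=3$&$d=4$&$d=5$&$d=6$&$d=7$\\\hline\hline
$(1,2)$&$\ty A{4,2}$&$\ty D{5,5}$&$\ty E{6,1}$&$\ty E{7,7}$&$\ty E{8,8}$\\\hline
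$(2,2)$&$\ty A{5,3}$&$\ty E{6,2}$&&&\\\hline
$(1,b)$, $b\geq3$&$\ty A{b+2,2}$&$\ty D{b+3,b+3}$&$\ty E{b+4,1}$&&\\\hline
\end{tabular}
\caption{Extensions of Segre geometries.\label{tab}}
\end{table}

Finally, \emph{imbrex geometries} in the sense of \cite{DSVV} are strong parapolar spaces of diameter $2$ and symplectic rank $2$ in which certain pairs of intersecting symps are required to share a line. In a $0$-lacunary space all such pairs do.

\section{Local recognition lemmas}\label{local}
In this section $\Omega$ is locally connected, of symplectic rank at least $d\geq3$, and $e=d-3$. We first treat the case in which infinite dimension is allowed.

\begin{lemma}\label{grass}
If every $\Omega_p$ is of the form $\PP^1\times\PP^b$, with $b\geq2$ possibly infinite, then $\Omega$ is the line Grassmannian of some $\PP^{b+2}$.
\end{lemma}
\begin{proof}
The maximal singular subspaces are \emph{maximal planes} and $(b+1)$-spaces, which we call \emph{stars}. The residuals show that each line lies in exactly one of each kind, and that a star and a maximal plane are disjoint or share a line.

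Let stars $S,S''$ meet a third star $S'$ in distinct points $p,q$. The maximal plane $\pi$ on $pq$ meets both in lines, so $S$ meets $S''$. By connectivity any two stars meet. Hence the stars are the points of a linear space whose lines are the points of $\Omega$. The stars meeting $\pi$ form a subspace dual to $\pi$, so any three non-collinear points generate a projective plane. The linear space is therefore projective, and its planar line pencils are the lines of $\Omega$.
\end{proof}

Now suppose that each $\Omega_T$, $T\in\cT$, is a product of two or more \emph{factors}, each of them a projective space or a polar space other than a grid. (A grid counts as two factors.) Let $U$ be a singular $(e+1)$-space and $T$ a hyperplane of it. The singular $(e+2)$-spaces on $U$ are the lines through a point of $\Omega_T$, so they fall into \emph{branches}, one for each factor.

Two of them belong to different branches exactly when they contain non-collinear points spanning a non-thick symp of rank $d$. So the branches do not depend on the choice of $T$ in $U$. A factor is projective exactly when the members of its branch are mutually collinear, and its dimension or rank is visible from the singular subspaces on $U$. As $\cT$ is connected, \emph{the number of factors and their types do not depend on $T$}.

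\begin{prop}\label{recog}
\begin{compactenum}[(a)]
\item Suppose that the $\Omega_T$ are products as above, with factors of finite dimension. Let $M$ be the diagram obtained from a path with nodes $0,1,\dots,e$ by joining $e$ to the first node of the diagram, of type $\mathsf A$ or $\mathsf B$, of each factor. Then there is a homomorphism $\varphi$ from the $0$-Grassmannian $\widetilde\Omega$ of a building of type $M$ onto $\Omega$.
\item The maps $\varphi_p$ induced on point-residuals are isomorphisms if $e=0$. If $e>0$, they are the homomorphisms given by (a) for the spaces $\Omega_p$. If all $\varphi_p$ are isomorphisms and $\widetilde\Omega$ has diameter at most $4$, then $\varphi$ is an isomorphism.
\item If instead every $\Omega_p$ is of the form $\ty B{3,3}(*)$, then $\Omega\cong\ty F{4,1}(*)$.
\end{compactenum}
\end{prop}
\begin{proof}
(a) A \emph{chamber} consists of a flag $T_0\subset\dots\subset T_e\subset U$ of singular subspaces of dimensions $0,\dots,e+1$, a numbering of the branches at $U$, and for each branch $s$ a maximal chain
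\[U=E^s_0\subset E^s_1\subset\cdots\]
of singular subspaces with $E^s_1$ in that branch. Put $T_{-1}=\emptyset$. For $0\leq i\leq e$, two chambers are $i$-adjacent if they differ at most in $T_i$.

Once $T_0,\dots,T_e$ and a numbering of the factors of $\Omega_{T_e}$ are fixed, the remaining data form a chamber of the product of the flag complexes of these factors. From that building we take adjacencies of types $s_0,s_1,\dots$ for each $s$. Thus $s_j$-adjacency changes only $E^s_j$ if $j\geq1$, while $s_0$-adjacency moves $U$ inside $E^s_1$ and translates the other chains along with it.

\textbf{Claim.} \emph{For $|J|\leq3$, each $J$-residue is a building of the type prescribed by $M$.}
\begin{compactenum}[(i)]
\item If $e\notin J$, it is a residue in the product of the flag complex of $T_e$ and the building of $\Omega_{T_e}$.
\item If $J$ contains no type $s_0$, then $U$ is constant. The flag in $U$ and the chains above $U$ vary independently, so we again have a product of buildings.
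\item Suppose that $J$ contains $s_0$, but neither $s_1$ nor any $t_0$ with $t\neq s$. Then $E=E^s_1$ is constant. For $t\neq s$, each member $E'$ of branch $t$ spans a symp with $E$, and this symp determines $E'$ once $U$ is given. Encode each singular subspace above $U$ in branch $t$ by the set of symps coming from the $E'$ it contains. These sets do not involve the $T_i$. Since $\Omega_{T_e}$ is a product, they are also unchanged when $U$ moves in $E$ by an $s_0$-adjacency. So the flag in $E$, the chain above $E$ and the encoded chains vary independently. Once more we get a product of buildings, in which the flags of $E$ account for the types $0,\dots,e,s_0$.
\end{compactenum}
This covers all $J$ with $|J|=2$, and leaves two kinds of triples.

For $J=\{e,s_0,s_1\}$, send a chamber to $(T_e,U,E^s_1)$. Modulo $T_{e-1}$ this is a flag of a fixed projective $3$-space, coming from $E^s_2$. If the factor is a generalized quadrangle, it is instead a flag of a fixed polar space of rank $3$, coming from the symp spanned by branch $s$.

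For $J=\{e,s_0,t_0\}$, send a chamber to $(T_e,E^t_1,E^s_1)$. The non-thick symp spanned by $E^s_1$ and $E^t_1$ is constant, and modulo $T_{e-1}$ we get a chamber of its oriflamme complex, of type $\mathsf D_3=\mathsf A_3$.

By (i)--(iii), both maps are $2$-coverings of buildings, and hence isomorphisms. This proves the claim.

By Theorem~\ref{tits}, any component $\cC$ of our chamber system is $2$-covered by a building $\Delta$ of type $M$. The point $T_0$ is constant on residues of cotype $0$, and runs bijectively through a line on each $0$-panel. This defines $\varphi$.

A residue of $\Delta$ of cotype $0$ above a point $p$ covers a residue of $\cC$. If $e=0$, the latter is the building of $\Omega_p$, so $\varphi_p$ is an isomorphism. If $e>0$, it is a component of the chamber system constructed from $\Omega_p$. By induction every $\varphi_p$ is onto. Since $\Omega$ is connected, $\varphi$ is onto on points and lines.

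(b) Only the last assertion remains. Its hypothesis makes $\varphi$ a covering of collinearity graphs under which triangles lift to triangles. A $4$-cycle in $\Omega$ has a diagonal or lies in a symp of rank at least $3$, where its vertices have a common neighbour. So all closed walks of length at most $4$ lift to closed walks. Distinct points with the same image therefore have distance at least $5$.

(c) The flags (point, line, plane, symp) form a thick chamber system of type $\mathsf F_4$. The residues of points and symps are buildings by hypothesis, and those of lines and planes are products of a projective plane and a building of rank $1$. Now argue as in the case $e=0$, using that $\ty F{4,1}$ has diameter $3$.
\end{proof}

All panels of $\Delta$ are thick, except those of the last type of a non-thick polar factor. If the factors have distinct types, the branches have a canonical numbering. By induction the chambers on a point then form one residue, so the fibres of $\varphi$ are the orbits of the group of deck transformations.

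\section{Parapolar spaces with lacunary index $-1$}\label{minus}
In this section any two symps meet.

\begin{lemma}\label{hit}
If the trace $U$ of $x$ on $\xi$ contains a line, then every symp through $x$ meets $U$.
\end{lemma}
\begin{proof}
Such a symp contains a point $y\in\xi$. If $y\notin U$, it also contains $y^\perp\cap U\neq\emptyset$.
\end{proof}

If this trace $U$ is not a maximal singular subspace of $\xi$, then \emph{$\<x,U\>$ lies in two distinct symps $\xi',\xi''$}. Indeed, take $\xi(x,y')$ and $\xi(x,y'')$ for non-collinear $y',y''\in\xi\cap U^\perp$.

\begin{lemma}\label{strong}
A locally connected $(-1)$-lacunary space $\Omega$ of symplectic rank at least $3$ is strong.
\end{lemma}
\begin{proof}
Otherwise some $\Omega_p$ contains a geodesic $pv,pv',pv'',px$. The trace of $x$ on $\xi(v,v'')$ contains $pv''$ and meets $v^\perp$ only in $p$, so it is a line. Hence the strong space $\Omega_x$ has a line $U$ that meets every symp and lies in two symps $\xi',\xi''$. We work in $\Omega_x$.

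Let $K$ be a line of $\xi'$ opposite $U$. Every symp on $K$ meets $U$, and so equals $\xi'$. By strongness, a point outside $\xi'$ collinear with one point of $K$ is therefore collinear with all of them.

Take $b\in\xi''\setminus U^\perp$, then $u\in U\cap b^\perp$, then $a\in K\cap u^\perp$ and $a'\in K\setminus\{a\}$. The trace of $b$ on $\xi'$ contains $u$, so $b\not\perp a'$ and hence $b\not\perp a$. In $\xi(a,b)$ choose $z\in a^\perp\cap b^\perp$ with $z\not\perp u$. Then $z\notin\xi'$, so $z\perp a'$. A point of $U$ in $\xi(a',b)$ would be collinear with both $a'$ and $b$. There is none, a contradiction.
\end{proof}

For the rest of the section, $\Gamma$ is strong and $(-1)$-lacunary. Symps of rank $2$ are allowed.

\begin{lemma}\label{descent}
A trace that contains a line is a maximal singular subspace of its symp.
\end{lemma}
\begin{proof}
Let $U=x^\perp\cap\xi$ be a counterexample, put $S=\<x,U\>$, and take $\xi',\xi''\supseteq S$ as above. Suppose that $\eta\neq\xi'$ is a symp through $x$ such that $R=\eta\cap S$ has dimension at least $2$. We find a symp through $x$ meeting $S$ in dimension $\dim R-2$.

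Take distinct hyperplanes $H_1,H_2$ of $R$ through $x$, and points $v\in H_1\setminus H_2$ and $w\in H_2\setminus H_1$. Choose $z\in\eta$ and $t\in\xi'$ with $z^\perp\cap R=H_1$ and $t^\perp\cap R=H_2$. As $\eta\cap\xi'$ is singular, $z\notin\xi'$ and $t\notin\eta$. Since $z^\perp\cap w^\perp\subseteq\eta$, we have $z\not\perp t$. The symp $\theta=\xi(z,t)$ contains $H_1\cap H_2$. As $\theta\cap\xi'$ is singular, $\theta\cap S\subseteq t^\perp$; in particular $v\notin\theta$. Let $s\in\theta\cap S$. Then $s\perp z$, because $v$ is a common neighbour of $s$ and $z$ outside $\theta$. So $s\in z^\perp\cap w^\perp\subseteq\eta$. This proves $\theta\cap S=H_1\cap H_2$.

Now $\xi''$ contains $S$, while for $y\in\xi\setminus U^\perp$ the symp $\xi(x,y)$ meets $S$ in the hyperplane $\<x,y^\perp\cap U\>$. One of these two intersections has even dimension. Starting from it, we reach a symp that meets $S$ only in $x$. This contradicts Lemma~\ref{hit}.
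\end{proof}

Next suppose that $x$ has trace $\{u\}$ on $\xi$. Let $M_1,M_2$ be lines of $\xi$ through $u$ with $M_1\not\subseteq M_2^\perp$, and let $\xi_i$ be the symp on $x$ and $M_i$. Then $\xi_i\cap\xi=M_i$ by Lemma~\ref{trace}. Put $A_i=(\xi_i\cap x^\perp)\setminus u^\perp$. Note that $A_1$ misses $\xi_2$ and $A_2$ misses $\xi_1$.

\begin{lemma}\label{config}
If some $a_1\in A_1$ and $a_2\in A_2$ are not collinear, then some $a\in A_1$ is collinear with some $y\in\xi\setminus u^\perp$. The traces of $a$ on $\xi$ and of $y$ on $\xi_1$ then contain lines.
\end{lemma}
\begin{proof}
The symp $\zeta=\xi(a_1,a_2)$ contains $x$. It misses $u$, since otherwise $\xi_1=\zeta=\xi_2$. Take $y\in\zeta\cap\xi$. Then $y\not\perp x$, and so $y\not\perp u$. Let $a$ be the point of $xa_1$ collinear with $y$. Each of $a,y$ is also collinear with a point of $M_1$.
\end{proof}

\begin{lemma}\label{uniform}
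If two symps share a line, their intersection is maximal in both. All symps have the same rank.
\end{lemma}
\begin{proof}
Let $W=\xi\cap\xi_1$ contain a line. If the trace on $\xi_1$ of some point of $\xi\setminus W^\perp$ contains a line, then $W$ is maximal in $\xi_1$ by Lemmas~\ref{trace} and~\ref{descent}.

Otherwise $W$ is a line. Take $x\in\xi_1\setminus W^\perp$. It has no neighbour in $\xi\setminus W^\perp$ by assumption, and none in $(\xi\cap W^\perp)\setminus W$ by convexity. So its trace on $\xi$ is a point $u\in W$. Lemma~\ref{config} with $M_1=W$ shows that $A_1$ lies in the trace of any $a_2\in A_2$, so its points are pairwise collinear. This is impossible if $\xi_1$ has rank at least $3$. Again $W$ is maximal in $\xi_1$.

Finally, if two symps meet only in $p$, then they contain non-collinear neighbours of $p$. These span a symp sharing a line with each.
\end{proof}

\begin{lemma}\label{planes}
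If the symps have rank $2$, then each block is a line or a projective plane, and no trace is a single point.
\end{lemma}
\begin{proof}
Let $B$ be a block other than a line, $x\in B$, and $U$ a line of $B$ missing $x$. Then $U$ is a trace of $x$, so it meets every symp through $x$. Hence $B$ is good, and any two of its lines meet. So $B$ is a projective plane.

\textbf{Claim.} \emph{No point $p\in B$ has a single point $z$ as its trace on a symp $\xi$.}

Otherwise $\xi$ misses $B$. Consider $f_B:\xi\to B$, and let $F$ be the set of points of $B$ whose fibre is a line. Two disjoint lines of $\xi$ that are not fibres have intersecting images, so some fibre is a line meeting both. If $|F|\leq1$, we could choose the first of the two lines to miss all such fibres. So $|F|\geq2$. For distinct $b,b'\in F$, two transversals of their fibres are disjoint and both map onto $bb'$, so $bb'\subseteq F$. As $p\notin F$, the set $F$ is a line.

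Let $q\in B\setminus F$, $q\neq p$. The line through $z$ meeting the fibre of $pq\cap F$ maps onto $pq$. So the fibre of $q$ is a single point, collinear with $z$. Since $q$ may now take the role of $p$, the points above $B\setminus F$ are pairwise collinear. They lie on one line, whose image cannot contain $B\setminus F$. The claim follows.

Now let any point $x$ have a one-point trace. By the claim, $x$ lies in no triangle, so Lemma~\ref{config} applies. The resulting point $a$ lies in a triangle. By the claim, its trace on $\xi_2$ is a line through $x$. So $x$ lies in a triangle after all.
\end{proof}

\begin{prop}\label{propminus}
A strong $(-1)$-lacunary parapolar space has uniform symplectic rank $r$ and diameter $2$, and each trace is empty or maximal. If $r=2$, the space is $\PP^1\times\PP^2$ or $\PP^2\times\PP^2$.
\end{prop}
\begin{proof}
A one-point trace yields two symps meeting in a line. This forces $r=2$ by Lemma~\ref{uniform}, against Lemma~\ref{planes}. So non-empty traces are maximal by Lemma~\ref{descent}. If $v,v',v'',x$ were a geodesic, then $v$ would have a neighbour in the trace of $x$ on $\xi(v,v'')$, which is absurd. The last assertion follows from Lemma~\ref{planes} and Proposition~\ref{segre}.
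\end{proof}

\section{Parapolar spaces with lacunary index $0$}\label{zero}
In this section $\Gamma$ is strong and $0$-lacunary, and has a symp of rank $2$.

\subsection{Basic properties}
\begin{lemma}\label{slide}
If $x\perp z\perp s$ with $s$ in a symp $\xi$, then $x^\perp\cap s^\perp\cap\xi\neq\emptyset$. Hence no trace is empty.
\end{lemma}
\begin{proof}
If $x\not\perp s$, then $\xi(x,s)$ contains a line of $\xi$ through $s$, and this line meets $x^\perp$. The second assertion follows by shortening paths.
\end{proof}

Two symps $\xi,\xi'$ of rank $2$ meeting in a line $M$ are \emph{linked} if a point of $\xi'\setminus M$ is collinear with a point of $\xi\setminus M$.

\begin{lemma}\label{linked}
If $\xi,\xi'$ are linked, then every point of $\xi'\setminus M$ has a line as its trace on $\xi$.
\end{lemma}
\begin{proof}
Let $q\in\xi'\setminus M$ have trace $pr$, where $p\in M$. Let $a\in\xi'\setminus M$ be collinear with $x\in M\setminus\{p\}$. As $a$ has a neighbour on $pq\subseteq r^\perp$, its trace contains a point of $r^\perp$ by Lemma~\ref{slide}. That point is not $x$, so the trace is a line. For the points collinear with $p$, repeat the argument with $a$ in place of $q$.
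\end{proof}

\begin{lemma}\label{product}
Suppose that all traces on a symp $\eta$ are single points, and that some $p\in\eta$ lies on exactly one line $N\not\subseteq\eta$. Then $\Gamma\cong N\times\eta$.
\end{lemma}
\begin{proof}
Let $f:\Gamma\to\eta$ fix $\eta$ pointwise and send every other point to its trace. It preserves $\perp$ by Lemma~\ref{slide}. Let $q\in\eta$ be a neighbour of $p$. The symp on $N$ and $q$ has only two lines through $p$, so it is a grid. It is the only symp on $pq$ besides $\eta$, and so contains every line through $q$ outside $\eta$. Thus $q$ has the same property as $p$. Consequently the fibres of $f$ are lines, and the fibres of neighbouring points are opposite in a grid.

Given $x\notin\eta$, choose neighbours $y,z\notin\eta$ of $x$ with $f(y)\not\perp f(z)$, and put $\zeta=\xi(y,z)$. If $\zeta$ met $\eta$, it would do so in a line, and would contain both $f(y)$ and $f(z)$. So $\zeta$ misses $\eta$, and meets each fibre at most once. Lemma~\ref{slide}, applied to $\zeta$, now shows that $f:\zeta\to\eta$ is a bijection whose inverse preserves $\perp$, hence an isomorphism.

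A point has at most one neighbour in any fibre other than its own. So $\zeta$ contains all lines meeting it, except the fibres. Thus $\eta$ and the symps $\zeta$ partition $\Gamma$, and this partition together with $f$ gives the product decomposition.
\end{proof}

\subsection{The three cases}
\begin{lemma}\label{mixed}
If some symp has rank at least $3$, then $\Gamma$ is the product of a line and a polar space.
\end{lemma}
\begin{proof}
Call symps of rank at least $3$ \emph{large}. We first show that \emph{a point $p$ of a symp $\xi$ of rank $2$ lies in at most one large symp}. Otherwise $\Gamma_p$ is a strong $(-1)$-lacunary parapolar space. Let $L$ be a line through $p$ shared by $\xi$ and a large symp. By Lemma~\ref{two}, some large symp through $p$ does not contain $L$; it shares another line $L'$ with $\xi$. Since $\Gamma_p$ has diameter $2$ by Proposition~\ref{propminus}, the symp on $L\cup L'$ is large. But this symp is $\xi$.

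By connectivity, some point $p$ lies in a large symp $\eta$ and in a symp of rank $2$. By Fact~\ref{facts}(a), each neighbour $x\notin\eta$ of $p$ has trace $\{p\}$ on $\eta$. For each neighbour $q\in\eta$ of $p$, the symp $\xi(x,q)$ has rank $2$, so $q$ may take the role of $p$. Hence all traces on $\eta$ are single points.

Keep $p,x,q$, and choose non-collinear $r,r'\in\eta\cap(pq)^\perp$. Then $\xi(x,q)$ is linked along $px$ to both $\xi(x,r)$ and $\xi(x,r')$. Let $K\neq px$ be a line of $\xi(x,q)$ through $x$. By Lemma~\ref{linked}, $K^\perp$ contains points $b\in\xi(x,r)\setminus px$ and $b'\in\xi(x,r')\setminus px$. Their traces on $\eta$ lie on $pr\setminus\{p\}$ and $pr'\setminus\{p\}$, so $b\not\perp b'$ by Lemma~\ref{slide}. Thus $K$ lies in $\xi(b,b')$, which contains a triangle and so is the unique large symp on $x$. Hence $K$ is unique, and $\xi(x,q)$ is a grid.

If $px'\neq px$ were another line outside $\eta$, then the grids $\xi(x,q)$ and $\xi(x',r)$ would meet only in $p$. So Lemma~\ref{product} applies.
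\end{proof}

\begin{lemma}\label{triangle}
If all symps have rank $2$ and there is a triangle, then no trace is a single point.
\end{lemma}
\begin{proof}
Let $L,L'$ be distinct lines through a point $u$ in a block $B$. For a symp $\xi\ni u$, let $\beta(\xi)$ be the set of blocks through $u$ that meet $\xi$ in a line. If $\xi\neq\xi'$ and $\beta(\xi),\beta(\xi')$ share two blocks, then $\xi,\xi'$ are linked, and so $\beta(\xi)=\beta(\xi')$ by Lemma~\ref{linked}.

Fix a symp $\xi$ on $L$. Any block $C\neq B$ through $u$ belongs to $\beta(\xi')$ for some symp $\xi'$ on $L'$. The line $\xi\cap\xi'$ is not in $B$, so $\beta(\xi)$ and $\beta(\xi')$ share two blocks, and $C\in\beta(\xi)$. Thus $\beta(\xi)$ contains all blocks through $u$. The same then holds for every symp through $u$, so $\{u\}$ is not a trace.

If $x\notin B$ is a neighbour of $u$, then the symps on $ux\cup L$ and $ux\cup L'$ are linked, so $x$ lies in a triangle by Lemma~\ref{linked}. By connectivity every point may take the role of $u$.
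\end{proof}

\begin{lemma}\label{notriangle}
If there is no triangle, then $\Gamma$ is the product of a line and a polar space, or $\Gamma\cong\ty B{3,3}(*)$.
\end{lemma}
\begin{proof}
All traces are single points. The lines and symps through a point form a linear space in which any two lines meet, hence a projective plane or a near-pencil. If a near-pencil occurs, then Lemma~\ref{product} applies. So assume that only projective planes occur.

Let $\Pi$ be the geometry whose points are the symps and whose lines are the lines of $\Gamma$. Consider a symp $\xi$ and a line $L=xz$. If $L$ meets $\xi$, then every symp on $L$ shares a line with $\xi$. Otherwise the traces $s,t$ of $x,z$ are distinct, and they are collinear by Lemma~\ref{slide}. Then $\xi(x,t)$ is the unique symp on $L$ meeting $\xi$. So $\Pi$ satisfies the one-or-all axiom, and each of its triangles consists of symps through a common point.

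The symps through a point $p$ form a plane of $\Pi$. This plane is a maximal singular subspace, since a symp $\xi\not\ni p$ misses those symps through $p$ that avoid the trace of $p$ on $\xi$. Hence $\Pi$ is a thick polar space of rank $3$ whose planes are the points of $\Gamma$.
\end{proof}

\begin{prop}\label{propzero}
The space $\Gamma$ is of type $\mathsf{(CP)}$ or $\mathsf{(DPS)}$, or it is of type $\mathsf{(GQ)}$ and has a non-projective block.
\end{prop}
\begin{proof}
Combine the last three lemmas with Proposition~\ref{segre}. In a product of two linear spaces one factor must be a line, since otherwise two grids meet in a single point.
\end{proof}

\section{Parapolar spaces with arbitrary lacunary index}\label{end}

\begin{proof}[Proof of Main Result~\ref{main2}]
Let $\xi$ have rank $2$, so that $k\leq1$. Some $x\notin\xi$ has a neighbour $u\in\xi$. Take $y\in\xi$ collinear with $u$ but not with $x$. Then $\xi(x,y)\cap\xi$ is a line, so $k\neq1$. Propositions~\ref{propminus} and~\ref{propzero} give the result.
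\end{proof}

\begin{theorem}\label{almost}
Let $\Omega$ be locally connected and $k$-lacunary, with minimum symplectic rank $d\geq3$, and assume \emph{(Fin)}. Then $\Omega$ is listed in Main Result~\ref{main1}, or the following holds for some integer $n\geq10$.
\begin{compactenum}
\item[$\mathsf{(X)}$] We have $k=d-2\geq4$, each $\Omega_T$ with $T\in\cT$ is of the form $\PP^1\times\PP^{n-3}$, and the residuals of symplectic rank $4$ are proper homomorphic images of $\ty D{n,n}(\K)$ of diameter $2$.
\end{compactenum}
\end{theorem}
\begin{proof}
\textbf{Step 1: the residuals $\Omega_T$.} Let $T\in\cT$ lie in a symp of rank $d$. Then $\Omega_T$ is strong, has a symp of rank $2$, and has projective singular subspaces.

If $k\geq d-2$, then $\Omega_T$ is $(k-d+2)$-lacunary, so $k=d-2$ by the previous proof. By Proposition~\ref{propzero}, $\Omega_T$ is $\PP^1\times\PP^b$, the product of a line and a polar space, or $\ty B{3,3}(*)$. By \eqref{diam}, the last two require $d=3$.

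If $k\leq d-3$, choose a $k$-space $V\subseteq T$. Then $\Omega_V$ is $(-1)$-lacunary, and it is strong by \eqref{diam} or Lemma~\ref{strong}. By Proposition~\ref{propminus}, its residual $\Omega_T$ has uniform rank $2$ and no one-point traces. So $\Omega_T$ is a product of two projective spaces, by Proposition~\ref{segre}.

In all cases, each point of $\Omega_T$ lies in a symp of rank $2$. So the neighbours of $T$ in $\cT$ lie in symps of rank $d$, and the above applies to every $T\in\cT$.

\textbf{Step 2: residuals of diameter $3$.} Here $d=3$. In a product every point lies in a grid, whereas $\ty B{3,3}(*)$ has only thick symps. So if one $\Omega_p$ is of the latter kind, then by connectivity all are, and $\Omega\cong\ty F{4,1}(*)$ by Proposition~\ref{recog}(c). Otherwise all residuals are products, with factors of constant types by Section~\ref{local}. For the product of a line and a polar space of rank $n-2$, Proposition~\ref{recog} gives $\ty B{n,2}(*)$ if the polar space is thick, and $\ty D{n,2}(\K)$ if it is not.

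\textbf{Step 3: the dimensions.} We may now assume that each $\Omega_T$ is $\PP^a\times\PP^b$, with constant $a\leq b$ and $b\geq2$. If $k=d-2$, then $a=1$. If $k=d-3$, then $b=2$ by Proposition~\ref{propminus}.

Let $k\leq d-4$. A trace in a proper residual of $\Omega_V$ comes from a non-empty, hence maximal, trace in $\Omega_V$, and so it is non-empty. Applied to $\Omega_T$, this gives $a=1$. Take a hyperplane $W\supseteq V$ of $T$. By Lemma~\ref{grass}, $\Omega_W$ is the line Grassmannian of $\PP^{b+2}$. If $W=V$, then any two solids share a line, so $b\leq3$. If $W\neq V$, then every line meets every solid, so $b=2$.

Thus $a=1$ or $a=b=2$, and $b>3$ implies $k=d-2$. If $b$ is infinite, then Lemma~\ref{grass} and (Fin) show that $d=3$ and that $\Omega$ is a line Grassmannian. Let $b$ be finite.

\textbf{Step 4: reading the table.} If $(a,b)$ and $d$ have an entry in Table~\ref{tab}, then $\Omega$ is a homomorphic image of that entry, by Proposition~\ref{recog}(a). Apply part (b) from left to right along each row. It shows that $\varphi$ is an isomorphism, except possibly for $\ty D{n,n}$ with $n\geq10$ and $\ty E{n,1}$ with $n\geq8$. These are the conclusions of Main Result~\ref{main1}.

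If $d$ lies beyond the end of its row, then the last entry but one describes the residuals of subspaces of dimension at least $1$. These have diameter $2$ by \eqref{diam}. But $\ty E{7,7}$, $\ty A{5,3}$ and $\ty D{n,n}$ with $n\geq6$ have larger diameter. So we are in the third row, $d\geq6$, and the image of $\ty D{b+3,b+3}$ is proper. This is $\mathsf{(X)}$.
\end{proof}

\begin{proof}[Proof of Main Result~\ref{main1}]
Suppose that $\mathsf{(X)}$ holds. Then all symps have rank $d\geq6$, and singular subspaces have finite dimension. A trace of dimension $d-2$ would give a one-point trace in some $\Omega_T=\PP^1\times\PP^{n-3}$, so there is none. By Theorem~\ref{haircut}, $\Omega$ is $\ty E{7,7}(\K)$ or $\ty E{8,8}(\K)$, which contradicts $n\geq10$. Theorem~\ref{almost} now gives the result.
\end{proof}

\end{document}
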